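\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\e}{\varepsilon}
\newcommand{\dn}[1]{\|#1\|_{\diamond}}
\newcommand{\D}{\nabla_{x,y}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Riesz commutators in high dimensions]
{A dimension-free\\ Coifman--Rochberg--Weiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^p$ norm of the commutator of a function $b$ with the Riesz transforms on $\R^n$, up to constants independent of $n$. It is comparable to a norm on BMO in which the Gaussian variance of $b$ is measured as a quadratic form. The same quantity governs a single Riesz transform and the whole Riesz vector, for every $1<p<\infty$. We deduce that the upper bound of Coifman, Rochberg and Weiss holds with a dimension-free constant for the usual BMO norm over balls or cubes. For the BMO norm over balls, the best constant in their lower bound has exact order $n^{-1/2}$.
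\end{abstract}

\maketitle

\section{Introduction}

The Riesz transforms on $\R^n$ are the operators $R_j=\partial_j(-\Delta)^{-1/2}$, and $R=(R_1,\dots,R_n)$ is the Riesz vector. Stein \cite{St3} proved that
\begin{equation}\label{stein}
\Big\|\Big(\sum_{j=1}^n|R_jf|^2\Big)^{1/2}\Big\|_p\le C_p\|f\|_p,\qquad 1<p<\infty,
\end{equation}
with $C_p$ independent of $n$. Much of the theory of these operators has since been freed from the dimension. See \cite{BW,DV,IM} for the size of $C_p$, \cite{DPS,DPW} for weighted estimates, and \cite{OSS} for the weak type $(1,1)$ inequality. Our concern is the corresponding problem for the commutators
$$[b,R_j]f=bR_jf-R_j(bf),\qquad [b,R]=([b,R_1],\dots,[b,R_n]).$$

A locally integrable function $b$ belongs to $\BMO(\R^n)$ if
$$\|b\|_{\BMO}=\sup_B\frac1{|B|}\int_B|b-\langle b\rangle_B|\,dx<\infty,$$
where $B$ runs over the Euclidean balls and $\langle b\rangle_B$ is the average of $b$ on $B$. We write $\|T\|_{p\to p}$ for the operator norm on $L^p$, vectors being measured in the Euclidean norm. The theorem of Coifman, Rochberg and Weiss \cite{CRW}, together with its refinement to a single transform by Janson \cite{Ja} and Uchiyama \cite{U}, states that
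\begin{equation}\label{crw}
c_{n,p}\|b\|_{\BMO}\le\|[b,R_j]\|_{p\to p}\le\|[b,R]\|_{p\to p}\le C_{n,p}\|b\|_{\BMO}.
\end{equation}
The original proofs give constants that depend on $n$. So do the later proofs of the upper bound by harmonic extension \cite{LS} and of the lower bound by medians \cite{Hy,LOR}.

The closest dimension-free statement known to us follows from the weighted inequalities of Domelevo, Petermichl and Wittwer \cite{DPW} and of Domelevo, Petermichl and \v Skreb \cite{DPS}. Combined with the conjugation method of \cite{CRW} and the semigroup John--Nirenberg inequality (see \cite{SZ}), they bound $\|[b,R]\|_{p\to p}$ by the Garsia norm $\sup_y\|P_y|b|^2-|P_yb|^2\|_\infty^{1/2}$, where $P_y$ is the Poisson semigroup. This bound can be far from the truth. For $b=\log|x|$ the Garsia norm stays bounded below as $n\to\infty$. We shall see that $\|b\|_{\BMO}$ has order $n^{-1/2}$, and that the commutator has norm of order $n^{-1}$.

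This leads to two questions. {\it How do the constants in \eqref{crw} depend on $n$? Which property of $b$ determines the norm of the commutator uniformly in $n$?} We answer both.

Let $H_t=e^{t\Delta}$ be the heat semigroup. For $b\in\BMO(\R^n)$ put
$$b_t=H_tb,\qquad M_t=H_t(|b|^2)-|b_t|^2 .$$
Thus $M_t(x)$ is the variance of $b$ for a Gaussian measure centred at $x$. The heat semigroup BMO norm \cite{JM,SZ} is $\sup_t\|M_t\|_\infty^{1/2}$. We replace the pointwise bound on $M_t$ by the weaker operator inequality $M_t\le A^2(I-t\Delta)$. That is, $\dn b$ denotes the least $A\ge0$ such that
\begin{equation}\label{def}
\int_{\R^n}M_t|\varphi|^2\,dx\le A^2\int_{\R^n}\big(|\varphi|^2+t|\nabla\varphi|^2\big)\,dx
\quad\text{for all }t>0,\ \varphi\in W^{1,2}(\R^n).
\end{equation}

Our first result is that this weaker condition still gives a Carleson embedding theorem. Here and below, $c$ and $C$ are positive absolute constants, and $C_p$ depends only on $p$.

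\begin{theorem}\label{embedding}
Let $b\in\BMO(\R^n)$ be real-valued. For every $f\in L^2(\R^n)$,
\begin{align}
\int_0^\infty\!\!\int_{\R^n}|\nabla b_t|^2|H_tf|^2\,dx\,dt&\le C\dn b^2\|f\|_2^2,\label{emb1}\\
\int_0^\infty\!\!\int_{\R^n}M_t|\nabla b_t|^2|H_tf|^2\,dx\,dt&\le C\dn b^4\|f\|_2^2.\label{emb2}
\end{align}
\end{theorem}

From \eqref{emb2} we derive a criterion that involves only bounded functions of $b$. It plays the part that the John--Str\"omberg theorem \cite{Str} plays in a fixed dimension.

\begin{theorem}\label{criterion}
There is an absolute constant $\e_0>0$ with the following property. Let $b\in\BMO(\R^n)$ be real-valued, let $\lambda_0>0$, and suppose that
$$\|[e^{i\lambda b},H_t]\|_{2\to2}\le\e_0\qquad\text{for all }t>0,\ 0<\lambda\le\lambda_0 .$$
Then $\dn b\le12/\lambda_0$.
\end{theorem}

These two theorems yield, respectively, the upper and the lower bound in our main result.

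\begin{theorem}\label{main}
For all $n\ge1$, $1<p<\infty$, $1\le j\le n$ and $b\in\BMO(\R^n)$,
\begin{equation}\label{twosided}
c\dn b\le\|[b,R_j]\|_{p\to p}\le\|[b,R]\|_{p\to p}\le C_p\dn b .
\end{equation}
Moreover,
\begin{equation}\label{heatcomm}
c\dn b\le\sup_{t>0}\|[b,H_t]\|_{2\to2}\le C\dn b .
\end{equation}
\end{theorem}

In particular, $\|[b,R]\|_{p\to p}\le C_p\|[b,R_1]\|_{r\to r}$ for all $1<p,r<\infty$. One component on one Lebesgue space therefore controls the whole vector on all of them, with no loss in the dimension.

It remains to compare $\dn b$ with mean oscillation. Call a convex body $K\subset\R^n$ \emph{isotropic} if the uniform distribution on $K$ has a scalar covariance matrix. Balls and cubes are isotropic. Define $\|b\|_{\BMO(K)}$ in the same way as $\|b\|_{\BMO}$, using the sets $x+rK$, $x\in\R^n$, $r>0$, in place of balls.

\begin{theorem}\label{comparison}
For every isotropic convex body $K\subset\R^n$ and every $b\in\BMO(\R^n)$,
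\begin{equation}\label{comp}
\dn b\le C\|b\|_{\BMO(K)},\qquad \|b\|_{\BMO}\le C\sqrt n\,\dn b .
\end{equation}
Consequently, for $1<p<\infty$ and $1\le j\le n$,
\begin{equation}\label{sharpcrw}
\frac c{\sqrt n}\|b\|_{\BMO}\le\|[b,R_j]\|_{p\to p}\le\|[b,R]\|_{p\to p}\le C_p\|b\|_{\BMO}.
\end{equation}
For both $R_j$ and $R$, the order in $n$ is attained on the left by $b=\log|x|$ and on the right by $b=\operatorname{sgn}x_1$.
\end{theorem}

By the usual deduction, the div--curl inequality of Coifman, Lions, Meyer and Semmes \cite{CLMS} is dimension-free too. If $u$ and the vector field $E$ are smooth and compactly supported and $\dv E=0$, then
$$\Big|\int b\,E\cdot\nabla u\,dx\Big|=\Big|\int E\cdot[b,R](-\Delta)^{1/2}u\,dx\Big|\le C_p\|b\|_{\BMO}\|E\|_{p'}\|\nabla u\|_p .$$
We have not tried to optimise the absolute constants or the dependence on $p$.

Several of our tools have precedents. Quadratic form conditions on a symbol appear in the work of Maz'ya and Verbitsky on Schr\"odinger operators \cite{MV}, and in that of Arcozzi, Rochberg, Sawyer and Wick on Hankel forms on the Dirichlet space \cite{ARSW}. The first step in the proof of Theorem \ref{embedding} is a parabolic form of Uchiyama's lemma (compare \cite{PTW}). It handles the region where $M_t$ is small, and we absorb the remaining region by means of \eqref{def}. In the upper bound we integrate by parts in the half-space, as Lenzmann and Schikorra do \cite{LS}, but we extend $b$ by the heat flow. In the lower bound we use the invariance of commutator norms under modulations, which also underlies Janson's argument \cite{Ja}. We then approximate a multiplier by polynomials in Riesz symbols, a device found in \cite{LPPW}.

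Section 2 contains the proofs of Theorems \ref{embedding} and \ref{criterion}. The upper and lower bounds of Theorem \ref{main} are proved in Sections 3 and 4, and Theorem \ref{comparison} is proved in Section 5.

\section{Proof of Theorems \ref{embedding} and \ref{criterion}}

For vectors and tensors, $|\cdot|$ is the Euclidean norm of the array of entries. The operators $\nabla$, $\dv$ and $\Delta$ act in $x$, and the Fourier transform is normalised so that $-\Delta$ has symbol $|\xi|^2$. We write $h_t$ for the heat kernel and $Z$ for a standard Gaussian vector in $\R^n$, so that $H_tf(x)=\E f(x+\sqrt{2t}Z)$. The Gaussian Poincar\'e inequality reads
\begin{equation}\label{poincare}
H_t(f^2)-(H_tf)^2\le2tH_t(|\nabla f|^2).
\end{equation}

Each seminorm in Theorems \ref{main} and \ref{comparison} takes the same value at $b$ and $\bar b$. It is therefore comparable to the sum of its values at the real and imaginary parts of $b$. \emph{From now on $b$ is real-valued.}

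By the classical John--Nirenberg inequality, for each $k\ge1$ the functions
$$H_t(|b-b_t(x)|^k)(x),\qquad t^{k/2}|\nabla^kb_t(x)|,\qquad t^{k/2}|\nabla^kM_t(x)|$$
are bounded on $\R^n\times(0,\infty)$. In particular $\dn b<\infty$. These bounds depend on $n$, and we use them only to know that integrals converge and that we may integrate by parts. The seminorm $\dn\cdot$ is invariant under dilations. By summing over components, \eqref{def} holds for vector-valued $\varphi$.

\begin{lemma}\label{pointwise}
For $0<s\le t$,
\begin{equation}\label{basic}
(\partial_t-\Delta)M_t=2|\nabla b_t|^2,\qquad 2t|\nabla b_t|^2\le M_t,\qquad M_t\le\frac tsH_{t-s}M_s .
\end{equation}
\end{lemma}

\begin{proof}
The identity follows by differentiation. Since
$$\sqrt{2t}\,\nabla b_t(x)=\E\big[\big(b(x+\sqrt{2t}Z)-b_t(x)\big)Z\big]$$
and the coordinates of $Z$ are orthonormal, the first inequality is Bessel's inequality. Together with \eqref{poincare}, it gives
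\begin{align*}
M_t&=H_{t-s}M_s+H_{t-s}(b_s^2)-(H_{t-s}b_s)^2\\
&\le H_{t-s}\big(M_s+2(t-s)|\nabla b_s|^2\big)\le\frac tsH_{t-s}M_s.\qedhere
\end{align*}
\end{proof}

Let $\mathcal B_\mu$ be the space of real functions in $L^2(\R^n)$ whose Fourier transform vanishes outside $\{|\xi|\le\mu\}$. The next lemma shows that it is enough to test \eqref{def} on such functions.

\begin{lemma}\label{bandlimited}
Put
$$A_0^2=\sup\Big\{\int M_t\varphi^2\,dx:\ t>0,\ \varphi\in\mathcal B_{1/\sqrt t},\ \|\varphi\|_2=1\Big\}.$$
Then $\dn b^2\le28A_0^2$.
\end{lemma}

\begin{proof}
By dilation, it suffices to verify \eqref{def} with $A^2=28A_0^2$ for $t=1$ and real $\varphi$. Put $W=2H_{1/2}M_{1/2}$. Then $M_1\le W$ by \eqref{basic}, and
$$W(x)=2\E M_{1/2}(x+Z),\qquad \nabla W(x)=2\E\big[M_{1/2}(x+Z)Z\big].$$
For $\mu\ge2$, \eqref{basic} bounds $2M_{1/2}$ by $\mu^2$ times an average of translates of $M_{1/\mu^2}$. The spaces $\mathcal B_\mu$ are translation invariant. Hence, by the Cauchy--Schwarz inequality,
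\begin{equation}\label{bilinear}
2\int M_{1/2}(x+z)|f(x)||g(x)|\,dx\le\mu\nu A_0^2\|f\|_2\|g\|_2
\end{equation}
whenever $z\in\R^n$, $\mu,\nu\ge2$, and $f,g$ are scalar or vector functions with components in $\mathcal B_\mu$ and $\mathcal B_\nu$ respectively.

Write $\varphi=\sum_{k\ge1}\varphi_k$, where $\widehat{\varphi_1}$ is the restriction of $\widehat\varphi$ to $\{|\xi|\le2\}$, and $\widehat{\varphi_k}$ is its restriction to $\{2^{k-1}<|\xi|\le2^k\}$ for $k\ge2$. Put $a_k=2^k\|\varphi_k\|_2$. Then
$$\sum_ka_k^2\le4\big(\|\varphi\|_2^2+\|\nabla\varphi\|_2^2\big),\qquad \int W\varphi_k^2\,dx\le A_0^2a_k^2 .$$
Let $j<k$ and $\psi_k=\nabla\Delta^{-1}\varphi_k$. Then $\varphi_k=\dv\psi_k$ and $\|\psi_k\|_2\le2^{1-k}\|\varphi_k\|_2$. Integration by parts gives
$$\int W\varphi_j\varphi_k\,dx=-2\E\int M_{1/2}(x+Z)\big(\nabla\varphi_j\cdot\psi_k+\varphi_j\,Z\cdot\psi_k\big)\,dx .$$
We apply \eqref{bilinear} to the pairs $(\nabla\varphi_j,\psi_k)$ and $(\varphi_j,Z\cdot\psi_k)$. Since $\E\|Z\cdot\psi_k\|_2^2=\|\psi_k\|_2^2$, we obtain
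$$\Big|\int W\varphi_j\varphi_k\,dx\Big|\le2^{j+k}A_0^2(2^j+1)\|\varphi_j\|_2\|\psi_k\|_2\le3\cdot2^{j-k}A_0^2a_ja_k .$$
Summation over $j$ and $k$ gives $\int W\varphi^2\,dx\le7A_0^2\sum_ka_k^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
If $\dn b=0$, then $b$ is constant. We may therefore assume that $\dn b=1$, that $f$ is real, and that $\|f\|_2=1$. Put $u=H_tf$. Fix $0<\e<T<\infty$, and let $\iint$ denote integration over $\R^n\times[\e,T]$. The four integrals
\begin{align*}
I_1&=\iint|\nabla b_t|^2u^2,& I_2&=\iint M_t|\nabla b_t|^2u^2,\\
I_3&=\iint M_t|\nabla u|^2,& I_4&=\iint t|\nabla^2b_t|^2u^2
\end{align*}
are finite. By Plancherel's theorem, $\iint|\nabla u|^2\le\frac12$ and $\iint t|\nabla^2u|^2\le\frac14$. So \eqref{def} with $\varphi=\nabla u$ gives $I_3\le\frac34$. Since $(1+s)e^{-2s}\le1$ for $s\ge0$, the choice $\varphi=u$ gives
\begin{equation}\label{single}
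\int M_t|H_tf|^2\,dx\le\dn b^2\|f\|_2^2,\qquad t>0 .
\end{equation}

\smallskip\noindent{\it Step 1: the region $M_t\le6$.} Let $\theta=M_t/(6+M_t)$, so that $0\le\theta\le1$. By \eqref{basic},
$$(\partial_t-\Delta)\theta=\frac{12|\nabla b_t|^2}{(6+M_t)^2}+\frac{12|\nabla M_t|^2}{(6+M_t)^3}\ge\frac1{12}|\nabla b_t|^2\,\mathbf 1_{\{M_t\le6\}}+2|\nabla\theta|^2 .$$
Therefore
\begin{align*}
\frac d{dt}\int\theta u^2\,dx&=\int\big(u^2(\partial_t-\Delta)\theta-4u\nabla u\cdot\nabla\theta-2\theta|\nabla u|^2\big)\,dx\\
&\ge\frac1{12}\int_{\{M_t\le6\}}|\nabla b_t|^2u^2\,dx-4\int|\nabla u|^2\,dx .
\end{align*}
Since $0\le\int\theta u^2\,dx\le1$, integration in $t$ shows that the region $M_t\le6$ contributes at most $36$ to $I_1$. Hence
\begin{equation}\label{step1}
I_1\le36+\tfrac16I_2 .
\end{equation}

\smallskip\noindent{\it Step 2: second derivatives.} From $(\partial_t-\Delta)|\nabla b_t|^2=-2|\nabla^2b_t|^2$ we get
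\begin{align*}
\frac d{dt}\int|\nabla b_t|^2u^2\,dx
&=-\int\big(2u^2|\nabla^2b_t|^2+4u\nabla u\cdot\nabla|\nabla b_t|^2+2|\nabla b_t|^2|\nabla u|^2\big)\,dx\\
&\le-\int u^2|\nabla^2b_t|^2\,dx+14\int|\nabla b_t|^2|\nabla u|^2\,dx .
\end{align*}
Multiply by $t$ and integrate over $[\e,T]$. By \eqref{basic} and \eqref{single},
\begin{equation}\label{step2}
I_4\le I_1+7I_3+\e\int|\nabla b_\e|^2|H_\e f|^2\,dx\le I_1+6 .
\end{equation}

\smallskip\noindent{\it Step 3: absorption.} Apply \eqref{def} to $\varphi=u\nabla b_t$. By \eqref{basic} and \eqref{step2},
$$I_2\le I_1+2I_4+\iint2t|\nabla b_t|^2|\nabla u|^2\le I_1+2I_4+I_3\le3I_1+13 .$$
Inserting this in \eqref{step1} gives $I_1\le77$, and then $I_2\le244$. It remains to let $\e\to0$ and $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By homogeneity we may assume that $\dn b=1$. It suffices to find $t>0$ and $0<\lambda\le12$ such that $\|[e^{i\lambda b},H_t]\|_{2\to2}>\e_0$. This assertion is invariant under dilations of $b$. By Lemma \ref{bandlimited}, we may thus assume that there is $\varphi\in\mathcal B_1$ with
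$$\|\varphi\|_2=1,\qquad \int M_1\varphi^2\,dx\ge\frac1{30}.$$

Let $(X_s)_{0\le s\le1}$ be a Brownian motion with generator $\Delta$ whose starting point has density $\rho_0=\varphi^2$. Then $X_s$ has density $\rho_s=H_s\rho_0$. Let $X'$ be a second such motion, with $X_0'=X_0$ and with increments independent of $X$. The random variable $\eta=b(X_1)-b(X_1')$ satisfies
\begin{equation}\label{second}
\E\eta^2=2\int M_1\varphi^2\,dx\ge\frac1{15}.
\end{equation}

\smallskip\noindent{\it Step 1: $\E\eta^4\le C$.} The process $N_s=b_{1-s}(X_s)-b_1(X_0)$ is a continuous martingale with terminal value $N_1=b(X_1)-b_1(X_0)\in L^4$. Its quadratic variation is
$$Q_s=2\int_0^s|\nabla b_{1-r}(X_r)|^2\,dr .$$
The conditional expectation of $Q_1-Q_s$, given the past up to time $s$, is the conditional variance of $N_1$, namely $M_{1-s}(X_s)$. Hence
\begin{equation}\label{Qsquare}
\E Q_1^2=2\E\int_0^1(Q_1-Q_s)\,dQ_s=4\int_0^1\!\!\int M_t|\nabla b_t|^2\rho_{1-t}\,dx\,dt .
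\end{equation}

To apply \eqref{emb2}, define, for $z\in\R^n$ and $0\le t\le1$,
$$\psi_{t,z}(x)=(e^{-t\Delta}\varphi)\big(x+\sqrt{2(1-t)}\,z\big),\qquad F_z=|\psi_{1,z}|+\int_0^1|\partial_t\psi_{t,z}|\,dt .$$
This makes sense because $\varphi\in\mathcal B_1$. We have $|\psi_{t,z}|\le F_z$, and so
$$\rho_{1-t}=\E(H_t\psi_{t,Z})^2\le\E(H_tF_Z)^2 .$$
On the Fourier side,
$$|\widehat{\psi_{1,z}}(\xi)|\le e|\widehat\varphi(\xi)|,\qquad
|\widehat{\partial_t\psi_{t,z}}(\xi)|\le e\Big(1+\frac{|z\cdot\xi|}{\sqrt{2(1-t)}}\Big)|\widehat\varphi(\xi)| .$$
Since $\E|Z\cdot\xi|^2\le1$ for $|\xi|\le1$, Minkowski's inequality gives $(\E\|F_Z\|_2^2)^{1/2}\le e(2+\sqrt2)$. By \eqref{Qsquare} and \eqref{emb2}, $\E Q_1^2\le C$. The Burkholder--Davis--Gundy inequality now gives $\E\eta^4\le16\,\E N_1^4\le C$.

Together with \eqref{second} and the Paley--Zygmund inequality, this yields an absolute constant $\delta>0$ such that
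\begin{equation}\label{PZ}
\Prob\big(|\eta|\ge\tfrac16\big)\ge\delta .
\end{equation}

\smallskip\noindent{\it Step 2: the density varies little along the path.} We claim that
\begin{equation}\label{logrho}
\E\big|\log\rho_1(X_1)-\log\rho_0(X_0)\big|\le15 .
\end{equation}
For $s>0$ the function $\rho_s$ is smooth and positive, and $|\nabla\rho_s|^2\le4\rho_sH_s(|\nabla\varphi|^2)$. Since $\|\nabla\varphi\|_2\le1$ and $\|\Delta\varphi\|_2\le1$, we have
$$\int\frac{|\nabla\rho_s|^2}{\rho_s}\,dx\le4,\qquad \int|\Delta\rho_s|\,dx\le\|\Delta(\varphi^2)\|_1\le4 .$$
Apply It\^o's formula to $\log\rho_s(X_s)$ on $[\e,1]$. The drift is
$$(\partial_s+\Delta)\log\rho_s=\frac{2\Delta\rho_s}{\rho_s}-\frac{|\nabla\rho_s|^2}{\rho_s^2},$$
whose absolute value at $X_s$ has expectation at most $12$. The martingale part has second moment at most $8$. Thus
$$\E\big|\log\rho_1(X_1)-\log\rho_\e(X_\e)\big|\le12+\sqrt8 .$$
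As $\e\to0$, we have $\rho_\e\to\rho_0$ uniformly, and $\rho_0(X_0)>0$ almost surely. So \eqref{logrho} follows from Fatou's lemma.

\smallskip\noindent{\it Step 3: the test function.} Put $f=\sqrt{\rho_1}$ and $L=60/\delta$, and note that $\|f\|_2=1$. Apply Markov's inequality to \eqref{logrho}, for both $X$ and $X'$. With \eqref{PZ}, this shows that the event
$$|\eta|\ge\tfrac16,\qquad \rho_0(X_0)\le e^Lf(X_1)f(X_1')$$
has probability at least $\delta/2$. The triple $(X_0,X_1,X_1')$ has density $\rho_0(x)h_1(y-x)h_1(z-x)$. We bound $\rho_0(x)$ by $e^Lf(y)f(z)$ on this event and integrate in $x$, which gives
$$\iint_{|b(y)-b(z)|\ge1/6}h_2(y-z)f(y)f(z)\,dy\,dz\ge\frac\delta2e^{-L}.$$
If $|r|\ge\frac16$, then $\frac1{12}\int_0^{12}(1-\cos\lambda r)\,d\lambda\ge\frac12$. Hence there is $0<\lambda\le12$ such that
\begin{align*}
\frac\delta4e^{-L}&\le\iint\big(1-\cos\lambda(b(y)-b(z))\big)h_2(y-z)f(y)f(z)\,dy\,dz\\
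&=\big\langle(H_2-e^{-i\lambda b}H_2e^{i\lambda b})f,f\big\rangle\le\|[e^{i\lambda b},H_2]\|_{2\to2}.
\end{align*}
The theorem follows with $\e_0=\delta e^{-L}/8$.
\end{proof}

\section{Proof of Theorem \ref{main}: the upper bounds}

Let $P_y=e^{-y\sqrt{-\Delta}}$, and let $\D$ be the full gradient on $\R^n\times(0,\infty)$. In this section $\iint$ denotes integration over that half-space. Besides \eqref{stein}, we use two classical dimension-free inequalities. For $1<r<\infty$,
\begin{equation}\label{classical}
\big\|\sup_{y>0}P_y|F|\big\|_r\le C_r\|F\|_r,\qquad
\Big\|\Big(\int_0^\infty|\D P_yF|^2y\,dy\Big)^{1/2}\Big\|_r\le C_r\|F\|_r .
\end{equation}
The first is Stein's maximal theorem \cite[Chapter III]{St2}. For the second, see \cite{St3} or \cite{Me}. Both \eqref{stein} and the second inequality in \eqref{classical} extend to functions $F=(F_1,\dots,F_k)$, with constants independent of $k$. To see this, apply them to $\sum_i\gamma_iF_i$ with independent standard Gaussians $\gamma_i$, and use the Kahane--Khintchine inequality.

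We first carry \eqref{emb1} over to Poisson integrals and to all exponents.

\begin{lemma}\label{Lr}
Let $1<r<\infty$ and $1\le\tau\le2$. Let $F\not\equiv0$ be a Schwartz function with values in some $\R^k$, and put $U=P_yF$ and $w=P_y|F|$. Then
\begin{align}
\iint w^{r-2}\big(|\D w|^2+|\D U|^2\big)\,y\,dx\,dy&\le C_r\|F\|_r^r,\label{HS}\\
\iint|\nabla b_{\tau y^2}|^2w^r\,y\,dx\,dy&\le C_r\dn b^2\|F\|_r^r.\label{embr}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{HS} is the Hardy--Stein inequality (compare \cite[Chapter IV]{St1}), and we recall the argument. The function $\mathbf U=(w,U)$ is harmonic, and $0<w\le|\mathbf U|\le\sqrt2\,w$. Moreover,
$$(\Delta+\partial_y^2)|\mathbf U|^r\ge r\min(1,r-1)|\mathbf U|^{r-2}|\D\mathbf U|^2 .$$
The derivatives of $\mathbf U$ of order $l$ are bounded by a multiple of $y^{-l}w$. Hence the integral of the left side over $\R^n$ equals $S''(y)$, where $S(y)=\int|\mathbf U|^r\,dx$. The function $S$ is convex, with $0\le S\le2^{r/2}\|F\|_r^r$. So $\int_0^\infty yS''(y)\,dy\le2^{r/2}\|F\|_r^r$, which proves \eqref{HS}.

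For \eqref{embr}, put $\varphi_t=w(\cdot,\sqrt{t/\tau})^{r/2}$ and $f=\sup_t\varphi_t$. By \eqref{classical} and \eqref{HS},
\begin{equation}\label{energy}
\|f\|_2^2+\int_0^\infty\|\nabla\varphi_t\|_2^2\,dt\le C_r\|F\|_r^r .
\end{equation}
Write $\varphi_t=H_t\varphi_t+\psi_t$. The first term satisfies $0\le H_t\varphi_t\le H_tf$, so \eqref{emb1} applies to it. For the second, Plancherel's theorem gives $\|\psi_t\|_2^2\le t\|\nabla\varphi_t\|_2^2$ and $\|\nabla\psi_t\|_2\le\|\nabla\varphi_t\|_2$. By \eqref{basic} and \eqref{def},
$$\int|\nabla b_t|^2\psi_t^2\,dx\le\frac1{2t}\int M_t\psi_t^2\,dx\le\dn b^2\|\nabla\varphi_t\|_2^2 .$$
With \eqref{energy}, we conclude that $\iint|\nabla b_t|^2\varphi_t^2\,dx\,dt\le C_r\dn b^2\|F\|_r^r$. The substitution $t=\tau y^2$ gives \eqref{embr}.
\end{proof}

\begin{lemma}\label{trilinear}
Let $1<p<\infty$, $q=p'$ and $1\le\tau\le2$. Let $F$ and $G$ be Schwartz functions with values in real Euclidean spaces, and put $U=P_yF$ and $V=P_yG$. Then
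$$\iint|\nabla b_{\tau y^2}|\,|U|\,|\D V|\,y\,dx\,dy\le C_p\dn b\|F\|_p\|G\|_q .$$
\end{lemma}

\begin{proof}
Assume that $\|F\|_p=\|G\|_q=1$, and put $w=P_y|F|$ and $z=P_y|G|$. By the Cauchy--Schwarz inequality, the square of the left side is at most
$$\iint|\nabla b_{\tau y^2}|^2(w^p+z^q)\,y\,dx\,dy\ \cdot\ \iint\frac{w^2}{w^p+z^q}|\D V|^2\,y\,dx\,dy .$$
The first factor is at most $C_p\dn b^2$, by \eqref{embr}. We show that the second is at most $C_p$.

If $q<2$, Young's inequality gives $w^2z^{2-q}\le w^p+z^q$. The fraction is then at most $z^{q-2}$, and we apply \eqref{HS} to $G$.

If $q\ge2$, the fraction is at most $(\sup_yw)^{2-p}$. We then use \eqref{classical} and H\"older's inequality, noting that $\frac{2-p}p+\frac2q=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{twosided}]
By \eqref{crw} the commutator is bounded on $L^p$. By truncation, it is given by $bRf-R(bf)$ whenever $f,bf\in L^p$. Put $q=p'$. It suffices to estimate $\int[b,R]f\cdot g\,dx$ for real Schwartz functions $f$ and $g=(g_1,\dots,g_n)$ whose Fourier transforms have compact support in $\R^n\setminus\{0\}$.

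Let $u=P_yf$ and $v=P_yg$. Summing over repeated indices, define
\begin{align*}
\Phi&=(R_ju)v_j+u\,R_jv_j,\\
\Psi_k&=-uv_k+R_ju\,R_kv_j+R_ku\,R_jv_j-R_ju\,R_jv_k .
\end{align*}
Since $R_j^*=-R_j$,
\begin{equation}\label{pairing}
\int[b,R]f\cdot g\,dx=\int b(x)\Phi(x,0)\,dx .
\end{equation}
On Poisson integrals we have $\partial_y=\partial_kR_k$, $\partial_yR_j=-\partial_j$ and $\partial_kR_j=\partial_jR_k$. These relations give
\begin{equation}\label{conservation}
\partial_y\Phi=-\partial_k(uv_k)+R_ju\,\partial_kR_kv_j+\partial_kR_ku\,R_jv_j=\dv\Psi .
\end{equation}

Fix $\kappa\in C_c^\infty(1,2)$ with integral one, and extend $b$ by
$$\beta(x,y)=\int_1^2\kappa(\tau)\,b_{\tau y^2}(x)\,d\tau .$$
Then $\partial_y\beta=2y\int\tau\kappa(\tau)\Delta b_{\tau y^2}\,d\tau$. On functions of $\tau y^2$ the operator $y\partial_y$ acts as $2\tau\partial_\tau$. An integration by parts in $\tau$ therefore gives
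\begin{equation}\label{beta}
2\partial_y\beta+y\partial_y^2\beta=y\int_1^2\kappa_1(\tau)\Delta b_{\tau y^2}\,d\tau,\qquad \kappa_1=6\tau\kappa-4(\tau^2\kappa)' .
\end{equation}

Consider
$$J(y)=\int\big(\beta\Phi+y\,\partial_y\beta\,\Phi-y\beta\,\partial_y\Phi\big)\,dx .$$
The map $y\mapsto\Phi(\cdot,y)$ is smooth from $[0,\infty)$ into the Schwartz class. It decays exponentially there, as do its derivatives. Since $b$ is a tempered distribution, $J(y)\to0$ as $y\to\infty$, and $J(y)$ tends to \eqref{pairing} as $y\to0$. By \eqref{conservation} and \eqref{beta},
\begin{align*}
J'(y)&=\int\big((2\partial_y\beta+y\partial_y^2\beta)\Phi-y\beta\,\partial_y^2\Phi\big)\,dx\\
&=y\int_1^2\!\!\int\nabla b_{\tau y^2}\cdot\big(\kappa(\tau)\,\partial_y\Psi-\kappa_1(\tau)\nabla\Phi\big)\,dx\,d\tau .
\end{align*}

Now put
$$F=\big(f,(R_jf)_j\big),\qquad G=\Big(g,\ (R_jg_k)_{j,k},\ \sum_jR_jg_j\Big),$$
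and let $U=P_yF$ and $V=P_yG$. By \eqref{stein}, its vector-valued extension and its dual, $\|F\|_p\le C_p\|f\|_p$ and $\|G\|_q\le C_p\|g\|_q$. The product rule and the Cauchy--Schwarz inequality give
$$|\nabla\Phi|+|\partial_y\Psi|\le C\big(|U||\D V|+|V||\D U|\big).$$
We apply Lemma \ref{trilinear} twice, the second time with $(F,p)$ and $(G,q)$ interchanged, and obtain
$$\Big|\int[b,R]f\cdot g\,dx\Big|\le\int_0^\infty|J'(y)|\,dy\le C_p\dn b\|f\|_p\|g\|_q.$$
This is the required estimate.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{heatcomm}]
For bounded compactly supported $f$ and $g$,
$$\int g\,[b,H_{2t}]f\,dx=\int\Big(\big(H_t(bg)-b_tH_tg\big)H_tf-\big(H_t(bf)-b_tH_tf\big)H_tg\Big)\,dx .$$
By the Cauchy--Schwarz inequality, $|H_t(bg)-b_tH_tg|^2\le M_tH_t(|g|^2)$, and likewise for $f$. Hence \eqref{single} gives $\|[b,H_{2t}]\|_{2\to2}\le2\dn b$.
\end{proof}

\section{Proof of Theorem \ref{main}: the lower bounds}

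We begin with a standard observation. If $T$ and $[b,T]$ are bounded on $L^2$, then
\begin{equation}\label{duhamel}
\|[e^{i\lambda b},T]\|_{2\to2}\le\lambda\|[b,T]\|_{2\to2},\qquad\lambda>0 .
\end{equation}
Indeed, for bounded compactly supported $f$ and $g$,
$$\frac d{d\lambda}\langle Te^{i\lambda b}f,e^{i\lambda b}g\rangle=-i\langle[b,T]e^{i\lambda b}f,e^{i\lambda b}g\rangle ,$$
and we integrate in $\lambda$. The lower bound in \eqref{heatcomm} follows at once from \eqref{duhamel} and Theorem \ref{criterion}.

For the Riesz transform, we approximate $H_t$ by operators built from modulated copies of $R_j$. This is an approximation problem in two variables, whatever the value of $n$. Let $\Pi=\R\times[0,\infty)$, and for $a\in\R$ define
$$g_a(u,v)=\sqrt{(u+a+1)^2+v^2}-\sqrt{(u+a)^2+v^2},\qquad(u,v)\in\Pi .$$
These functions are continuous, and $|g_a|\le1$.

\begin{lemma}\label{SW}
There are $a_1,\dots,a_k\in\R$ and a real polynomial $\mathcal P$ in $k$ variables such that
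$$\big|e^{-u^2-v^2}-\mathcal P\big(g_{a_1}(u,v),\dots,g_{a_k}(u,v)\big)\big|\le\frac{\e_0}4\qquad\text{on }\Pi .$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ga}
g_a(u,v)=\int_a^{a+1}\frac{u+s}{\sqrt{(u+s)^2+v^2}}\,ds .
\end{equation}
It follows that $g_a-g_0$ tends to zero at infinity on $\Pi$. For fixed $(u,v)$ we have $g_a(u,v)\to\pm1$ as $a\to\pm\infty$, so the functions $g_a-g_0$ have no common zero.

These functions also separate points. Letting $a\to\infty$, we see that their values at $(u,v)$ determine $g_0(u,v)$, and hence the whole function $a\mapsto g_a(u,v)$. The only zero of this function is $a=-u-\frac12$, which determines $u$. Then $g_{-u}(u,v)=\sqrt{1+v^2}-v$ determines $v$.

By the Stone--Weierstrass theorem, the real algebra generated by the functions $g_a-g_0$ is dense in $C_0(\Pi)$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{twosided}]
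We may take $j=1$. Let $\Gamma=\|[b,R_1]\|_{p\to p}$. The operator $[b,R_1]$ is symmetric, so its norm on $L^{p'}$ is also $\Gamma$. By interpolation, its norm on $L^2$ is at most $\Gamma$.

Fix $\lambda>0$. For $\sigma\in L^\infty(\R^n)$, let $\sigma(D)$ be the corresponding Fourier multiplier and put
$$\mathcal N(\sigma)=\|[e^{i\lambda b},\sigma(D)]\|_{2\to2}.$$
This is a seminorm. It vanishes on constants and satisfies
\begin{equation}\label{leibniz}
\mathcal N(\sigma)\le2\|\sigma\|_\infty,\qquad
\mathcal N(\sigma_1\sigma_2)\le\mathcal N(\sigma_1)\|\sigma_2\|_\infty+\|\sigma_1\|_\infty\mathcal N(\sigma_2).
\end{equation}
It is also invariant under translations of $\sigma$, because modulations commute with multiplication by $e^{i\lambda b}$.

For $m(\xi)=\xi_1/|\xi|$, \eqref{duhamel} gives $\mathcal N(m)\le\lambda\Gamma$. Write $\xi=(\xi_1,\xi')$, with $|\xi'|=0$ when $n=1$. By \eqref{ga}, for every $t>0$,
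$$\sigma_{a,t}(\xi):=g_a\big(\sqrt t\,\xi_1,\sqrt t\,|\xi'|\big)=\int_a^{a+1}m\big(\xi+st^{-1/2}e_1\big)\,ds .$$
Hence $\mathcal N(\sigma_{a,t})\le\lambda\Gamma$ and $\|\sigma_{a,t}\|_\infty\le1$. Lemma \ref{SW} and \eqref{leibniz} now give
$$\|[e^{i\lambda b},H_t]\|_{2\to2}=\mathcal N\big(e^{-t|\xi|^2}\big)\le\frac{\e_0}2+C\lambda\Gamma .$$
The constant $C$ depends only on $\mathcal P$, so it is absolute. Theorem \ref{criterion} therefore applies with any $\lambda_0$ such that $C\lambda_0\Gamma\le\e_0/2$, and it gives $\dn b\le24C\Gamma/\e_0$.
\end{proof}

\section{Proof of Theorem \ref{comparison}: comparison with mean oscillation}

Estimate \eqref{sharpcrw} follows from \eqref{comp} and Theorem \ref{main}. We prove the two inequalities in \eqref{comp} and then treat the examples.

\bigskip\noindent{\bf The first inequality.}
After a dilation and a translation of $K$, we may assume that a random vector $Y$ uniformly distributed on $K$ has mean zero and identity covariance. Let $Y'$ be an independent copy of $Y$. For $r>0$ define the contraction
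$$T_rf(x)=\E f(x+rY'-rY).$$
Put $\omega=e^{i\lambda b}$. Then
$$\int g\,[\omega,T_r]f\,dx=\int\E\big[\big(\omega(x+rY)-\omega(x+rY')\big)f(x+rY')g(x+rY)\big]\,dx .$$
For every $x$,
$$\E|\omega(x+rY)-\omega(x+rY')|^2\le2\lambda\,\E|b(x+rY)-b(x+rY')|\le4\lambda\|b\|_{\BMO(K)} .$$
We apply the Cauchy--Schwarz inequality first in the expectation, using independence, and then in $x$. This gives
\begin{equation}\label{Tr}
\|[\omega,T_r]\|_{2\to2}\le2\big(\lambda\|b\|_{\BMO(K)}\big)^{1/2}.
\end{equation}

Next we approximate $H_t$ by a fixed power of some $T_r$. For a unit vector $\theta$, let $W=\theta\cdot(Y-Y')$ and
$$\chi_\theta(s)=\E\cos(sW)=|\E e^{is\theta\cdot Y}|^2 .$$
The symbol of $T_r$ at $\xi=|\xi|\theta$ is $\chi_\theta(r|\xi|)$. By the Brunn--Minkowski inequality, $\theta\cdot Y$ has a log-concave density, and its variance is one. Such a density is bounded by an absolute constant, and so is its fourth moment (see \cite[Chapter 2]{BGVV}). Thus $W$ has a density bounded by $C$, with $\E W^2=2$ and $\E W^4\le C$. We claim that
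\begin{equation}\label{chi}
|\chi_\theta(s)-e^{-s^2}|\le Cs^4,\qquad 0\le\chi_\theta(s)\le1-c\min(1,s^2).
\end{equation}
The first bound is Taylor's formula. For the second, let $s\ne0$ and $0<\e<1$. The set
$$\{w\in[-2,2]:\ 1-\cos(sw)\le\e\min(1,s^2)\}$$
has measure at most $C\sqrt\e$, while $\Prob(|W|\le2)\ge\frac12$. So, for a small absolute $\e$, we have $1-\cos(sW)>\e\min(1,s^2)$ with probability at least $\frac14$. This proves \eqref{chi}.

Use the first bound in \eqref{chi} for $|s|\le k^{1/8}$ and the second for $|s|>k^{1/8}$. For every integer $k\ge1$ we obtain
$$\sup_{\theta,s}\big|\chi_\theta(s/\sqrt k)^k-e^{-s^2}\big|\le Ck^{-1/2}+2e^{-ck^{1/4}} .$$
Fix an absolute $k$ for which the right side is at most $\e_0/4$. Then $\|H_t-T_{\sqrt{t/k}}^k\|_{2\to2}\le\e_0/4$ for all $t>0$. By \eqref{Tr} and \eqref{leibniz},
$$\|[e^{i\lambda b},H_t]\|_{2\to2}\le\frac{\e_0}2+2k\big(\lambda\|b\|_{\BMO(K)}\big)^{1/2}.$$
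Theorem \ref{criterion} gives $\dn b\le C\|b\|_{\BMO(K)}$.

\bigskip\noindent{\bf The second inequality.}
By translation and dilation, it suffices to estimate the oscillation of $b$ on the unit ball $B$. Take $t=1/(2n^2)$, and apply \eqref{def} to $\varphi(x)=\min\{1,(n+1-n|x|)_+\}$. This function equals one on $B$, vanishes outside $(1+\frac1n)B$, and satisfies $t|\nabla\varphi|^2\le\frac12$. Hence
\begin{equation}\label{ballM}
\int_BM_t\,dx\le\tfrac32\big(1+\tfrac1n\big)^n|B|\,\dn b^2\le5|B|\,\dn b^2 .
\end{equation}

We need two facts about $B$. The first is that $H_t\mathbf 1_B\ge c$ on $B$. Since $H_t\mathbf 1_B$ is radially decreasing, its minimum on $\overline B$ is
$$\Prob\big(|e_1+Z/n|\le1\big)=\Prob\big(|Z|^2\le-2nZ_1\big).$$
The last event occurs if $-2\le Z_1\le-1$ and $Z_2^2+\dots+Z_n^2\le2(n-1)$. Its probability is therefore at least $\frac12\Prob(1\le Z_1\le2)$.

The second is the Poincar\'e inequality
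$$\int_B|f-\langle f\rangle_B|^2\,dx\le\frac1{n+1}\int_B|\nabla f|^2\,dx .$$
It holds because the uniform measure on $B$ is the orthogonal projection of the uniform measure on the sphere $S^{n+1}\subset\R^{n+2}$, whose spectral gap is $n+1$.

Let $a=\langle b_t\rangle_B$. By \eqref{basic} we have $|\nabla b_t|^2\le n^2M_t$. Therefore
\begin{align*}
c\int_B|b-a|^2\,dx&\le\int_{\R^n}|b-a|^2H_t\mathbf 1_B\,dx=\int_B\big(M_t+|b_t-a|^2\big)\,dx\\
&\le\int_B\Big(M_t+\frac{|\nabla b_t|^2}{n+1}\Big)\,dx\le(n+1)\int_BM_t\,dx .
\end{align*}
With \eqref{ballM} and the Cauchy--Schwarz inequality, this proves $\|b\|_{\BMO}\le C\sqrt n\,\dn b$.

\bigskip\noindent{\bf Sharpness.}
Let $b=\log|x|$ and $n\ge3$. By \eqref{poincare}, $M_t\le2tH_t(|x|^{-2})$. Hardy's inequality, applied to translates of $\varphi$, gives
$$\int M_t|\varphi|^2\,dx\le\frac{8t}{(n-2)^2}\int|\nabla\varphi|^2\,dx .$$
Thus $\dn b\le\sqrt8/(n-2)$.

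Now let $Y$ be uniformly distributed on the unit ball, and let $\widetilde Y$ be its reflection in $\{x_1=0\}$. Then
$$|b(e_1+Y)-b(e_1+\widetilde Y)|=\frac12\log\frac{1+|Y|^2+2|Y_1|}{1+|Y|^2-2|Y_1|}\ge\frac{2|Y_1|}{1+|Y|^2}\ge|Y_1| .$$
Hence $\|b\|_{\BMO}\ge\frac12\E|Y_1|\ge c/\sqrt n$. Combining these two estimates with \eqref{comp} and \eqref{twosided}, we find
$$\frac c{\sqrt n}\le\|b\|_{\BMO}\le\frac C{\sqrt n},\qquad
\frac cn\le\|[b,R_j]\|_{p\to p}\le\|[b,R]\|_{p\to p}\le\frac{C_p}n .$$
So the factor $n^{-1/2}$ in \eqref{sharpcrw} cannot be improved.

We can also verify the remark on the Garsia norm made in the introduction. The kernel of $P_1$ is the density of $Z/|\gamma|$, where $\gamma$ is a real standard Gaussian independent of $Z$. The variance of $\log|x|$ for this kernel is thus at least the variance of $\log|\gamma|$, in every dimension.

Finally, let $b=\operatorname{sgn}x_1$, so that $\|b\|_{\BMO}=1$. Here $M_1\ge c$ on $\{|x_1|\le1\}$. We test \eqref{def} with $t=1$ and $\varphi(x)=(1-|x_1|)_+\psi(x_2,\dots,x_n)$, where $\|\psi\|_2=1$ and $\|\nabla\psi\|_2\le1$. This gives $\dn b\ge c$, and hence $\|[b,R_j]\|_{p\to p}\ge c$ by \eqref{twosided}. The proof of Theorem \ref{comparison} is finished. \qed

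\end{document}
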